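\documentclass[11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\s}{\mathfrak{S}_n}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Var}{Var}

\title{Short proofs of lower bounds for the longest common subsequence of random permutations invariant under conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by a conjecture of Bukh and Zhou, Kammoun proved that two independent random permutations of size $n$, with laws invariant under conjugation, have a longest common subsequence of expected length asymptotically at least $c\sqrt n$, where $c\simeq0.564$. We prove in a few lines the stronger bound $\sqrt{n/3}-1/6$, valid for every $n$. The only tool is the Erd\H{o}s--Szekeres pigeonhole argument. A second short argument, based on one variance bound, deduces the optimal constant $2$ from the classical uniform case. This constant is due to Kammoun for equal laws and to Dubach in general. The second argument also applies when only one of the laws is invariant.
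\end{abstract}

\section{Introduction and main results}

We identify a permutation $\sigma\in\s$ of $[n]:=\{1,\dots,n\}$ with the word $\sigma(1)\cdots\sigma(n)$, and write $\fix(\sigma)$ for its number of fixed points. For two words $u$ and $v$, let $\LCS(u,v)$ be the greatest length of a subsequence of both. A random permutation $\sigma$ is \emph{invariant under conjugation}, or simply \emph{invariant}, if $\rho\sigma\rho^{-1}$ has the law of $\sigma$ for each fixed $\rho\in\s$.

Throughout, $\sigma_{1,n}$ and $\sigma_{2,n}$ are independent random elements of $\s$. When they have the same law, \citet{BZ} conjectured that $\e(\LCS(\sigma_{1,n},\sigma_{2,n}))\geq\sqrt n$, and \citet{HX} obtained the lower bound $\sqrt[3]{n}$. The invariant case was first studied by \citet{Kam}, whose results we quote with the numbering of the April 2019 preprint.

\subsection{LCS when both laws are invariant}

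Theorem~1 of \citet{Kam} states that if both permutations are invariant, then
\begin{equation}\label{kam}
\liminf_{n\to\infty}\frac{\e(\LCS(\sigma_{1,n},\sigma_{2,n}))}{\sqrt n}\geq2\sqrt\theta\simeq0.564 .
\end{equation}
Here $\theta$ solves $G(2\sqrt\theta)=(2+\theta)/12$, where, for $0\le x\le2$ and $|t|\le1$,
\[
G(x):=\int_{-1}^1\Big(\Omega(t)-\Big|t+\frac x2\Big|-\frac x2\Big)_+\mathrm dt,
\qquad
\Omega(t):=\frac2\pi\Big(t\arcsin t+\sqrt{1-t^2}\Big).
\]
His proof uses the Robinson--Schensted correspondence, Greene's theorem, two Markov operators that merge cycles, and limit shape theorems for permutations and for involutions; see also \citet[Section~3.4]{Kam2}. Our first result implies \eqref{kam}, since $1/\sqrt3\simeq0.577$.

\begin{theorem}\label{thm:elem}
If $\sigma_{1,n}$ and $\sigma_{2,n}$ are independent and invariant, then for every $n\ge1$,
\[
\e(\LCS(\sigma_{1,n},\sigma_{2,n}))\geq\sqrt{\frac n3}-\frac16 .
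\]
\end{theorem}

The proof, in Subsection~\ref{sec:elem}, is entirely elementary. It finds a third of the non-fixed points on which the permutation $\sigma_{1,n}^{-1}\sigma_{2,n}$ is in exactly uniform order.

\citet[Proposition~2 and Corollary~3]{Kam} also reached the constant $2$ under conditions on the fixed points, and whenever the two laws are equal. He conjectured that no such condition is needed. This follows from a result of \citet[Corollary~2.4]{Dub}, and we give a short proof in Subsection~\ref{sec:sharp}.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there is $n_\varepsilon$ such that, for $n\geq n_\varepsilon$ and any independent invariant $\sigma_{1,n}$ and $\sigma_{2,n}$,
\[
\e(\LCS(\sigma_{1,n},\sigma_{2,n}))\geq(2-\varepsilon)\sqrt n .
\]
\end{theorem}

Taking $\varepsilon=1$ gives Kammoun's application.

\begin{corollary}
The conjecture of Bukh and Zhou holds for all invariant laws on $\s$ once $n$ exceeds a universal constant.
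\end{corollary}

The closest earlier work is that of \citet{Dub}. He represents an invariant permutation by a planar point process, shows that this process is uniform in rectangles avoiding the diagonal, and adapts the slicing method of \citet{DZ}. This gives exponential tail bounds, which we do not recover. Two of our ideas are present in his work: splitting the points into three independent families, which is behind the factor $\sqrt3$ in his \emph{upper} bound, and joining increasing subsequences from boxes off the diagonal.

The simplification is as follows. Our proof of \eqref{kam} uses a single such family, and needs no slicing, no concentration and no limit theorem. Our proof of Theorem~\ref{thm:sharp} keeps the boxes, but replaces the point process and the tail estimates by one conjugation and an inequality $\Var(N)\le\e(N)$. Its only outside input is the mean length in the uniform case. That case is itself an instance of the theorem, and shows that $2$ is optimal.

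\subsection{LCS when only one law is invariant}

Since our boxes need not be products of intervals, the second permutation can be arbitrary.

\begin{theorem}\label{thm:one}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $n$, if $\sigma_{1,n}$ is invariant and independent of $\sigma_{2,n}$, then
\[
\e(\LCS(\sigma_{1,n},\sigma_{2,n}))\geq(2-\varepsilon)\,\e\Big(\sqrt{n-\fix(\sigma_{1,n})}\Big)-C_\varepsilon .
\]
\end{theorem}

The proof is in Subsection~\ref{sec:one}. In this setting, \citet[Theorem~4]{Kam} gives a bound that depends on the total number of cycles; Remark~\ref{rem:one} compares the two. For $\sigma_{2,n}$ equal to the increasing or the decreasing permutation, the bound follows from \citet{Dub}. We have not found the general statement in the literature. We do not consider the fluctuation results of \citet[Proposition~5]{Kam}.

\section{Proof of results}

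\subsection{General tools}

Let $\ell(u)$ be the length of the longest increasing subsequence of a word $u$. Let $L(m)$ be the mean of $\ell$ over $\mathfrak S_m$, with $L(0)=0$. The following bound is classical \citep{ES,Ham}, and its proof uses the labelling of \citet{Sei}.

\begin{lemma}\label{lem:es}
For every $m\geq0$, we have $L(m)\geq\sqrt m$.
\end{lemma}

\begin{proof}
Label each letter of $u\in\mathfrak S_m$ with the lengths of the longest increasing and the longest decreasing subsequences ending at it. Of two letters, the later one extends one of these subsequences of the earlier one, so all labels differ. Hence $\ell(u)\ell(\bar u)\geq m$, where $\bar u$ is $u$ read backwards. Thus $\ell(u)+\ell(\bar u)\geq2\sqrt m$, and we average over $u$.
\end{proof}

For Theorems~\ref{thm:sharp} and~\ref{thm:one} only, we use the theorem of \citet{LS} and \citet{VK} that
\begin{equation}\label{vk}
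\lim_{m\to\infty}\frac{L(m)}{\sqrt m}=2 .
\end{equation}

We make two standard reductions. First, renaming the letters by $\sigma_{1,n}^{-1}$ shows that
\[
\LCS(\sigma_{1,n},\sigma_{2,n})=\ell(\sigma_{1,n}^{-1}\sigma_{2,n}),
\]
and this product is invariant when its two independent factors are. Second, the law of an invariant permutation is unchanged if we conjugate it by an independent uniform permutation. It is therefore a mixture of laws of the form
\begin{equation}\label{model}
\sigma=\rho s\rho^{-1},\qquad s\in\s\text{ fixed},\quad\rho\text{ uniform on }\s .
\end{equation}
So for Theorems~\ref{thm:elem} and~\ref{thm:sharp} it suffices to bound $\e(\ell(\sigma))$ from below, uniformly in $s$. From now on, $\sigma$ is given by \eqref{model} and $r:=n-\fix(s)$. The fixed points of $\sigma$ form an increasing subsequence, so
\begin{equation}\label{fixed}
\ell(\sigma)\geq n-r .
\end{equation}

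\subsection{Proof of Theorem~\ref{thm:elem}}\label{sec:elem}

\begin{proof}
Choose $X\subset[n]$ maximal subject to $X\cap s(X)=\emptyset$. Every point moved by $s$ lies in $X\cup s(X)\cup s^{-1}(X)$, since otherwise it could be added to $X$. Hence $|X|\geq r/3$.

For $x\in X$, the letter of $\sigma$ in position $\rho(x)$ is $\rho(s(x))$. Condition on the values of $\rho$ outside $s(X)$. This determines these $|X|$ positions and the set of letters occupying them, while the order of those letters remains uniform. By Lemma~\ref{lem:es},
\[
y:=\e(\ell(\sigma))\geq L(|X|)\geq\sqrt{r/3}.
\]
Together with \eqref{fixed}, this gives $n\leq3y^2+y\leq3(y+1/6)^2$, that is, $y\geq\sqrt{n/3}-1/6$.
\end{proof}

\begin{remark}
One can check $2\sqrt\theta<x_0:=1/\sqrt3$ without relying on the numerical value in \eqref{kam}. As $G$ is non-increasing, it suffices to show that $G(x_0)<(2+\frac1{12})/12=\frac16+\frac1{144}$. Note that $\Omega(t)-t$ is non-increasing and $\Omega(0)=2/\pi>x_0$. On $[-1,0]$, the integrand of $G(x_0)$ therefore equals $\Omega(t)+t-(2t+x_0)_+$, with integral $\frac14-\frac14x_0^2=\frac16$. On $[0,1]$, it is at most $2/\pi-x_0<0.06$, and it vanishes for $t\geq0.1$ because $\Omega(0.1)<0.64$. This part contributes less than $0.006<\frac1{144}$.
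\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

For $A,B\subset[n]$, let $\sigma[A,B]$ be the subsequence of $\sigma$ formed by the letters that belong to $B$ and have their position in $A$. For example, if $\sigma=461523$, $A=\{1,2,3\}$ and $B=\{4,5,6\}$, then $\sigma[A,B]=46$.

\begin{lemma}\label{lem:box}
For every $\varepsilon\in(0,1)$ there is a constant $C\geq0$, depending only on $\varepsilon$, such that for any disjoint $A,B\subset[n]$ of the same size $a<n/2$ and any $\tau\in\s$,
\[
\e(\LCS(\sigma[A,B],\tau))\geq(2-\varepsilon)\frac{a\sqrt r}{n}-C .
\]
\end{lemma}

\begin{proof}
We may assume $a,r\geq1$. Let $N$ be the length of $\sigma[A,B]$. Let $\gamma$ be a uniform permutation of $B$, independent of $\sigma$ and extended by the identity. Since $\gamma$ fixes $A$ pointwise, replacing $\sigma$ by $\gamma\sigma\gamma^{-1}$ simply applies $\gamma$ to each letter of $\sigma[A,B]$. Given $\sigma$, the $N$ resulting letters are in uniform order relative to their order in $\tau$. As $\gamma\sigma\gamma^{-1}$ has the law of $\sigma$,
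\begin{equation}\label{shuffle}
\e(\LCS(\sigma[A,B],\tau))=\e(L(N)).
\end{equation}

Now $N$ counts the points $x$ with $\rho(x)\in A$ and $\rho(s(x))\in B$. Such a point is moved by $s$, so
\[
\mu:=\e(N)=\frac{ra^2}{n(n-1)} .
\]
If two different points $x,x'$ are counted, then $x,x',s(x),s(x')$ are distinct, because $A$ and $B$ are disjoint. Hence, for $a\geq2$,
\[
\e(N(N-1))\leq\frac{r^2a^2(a-1)^2}{n(n-1)(n-2)(n-3)}\leq\mu^2,
\]
where we used $\frac{a-1}a\leq\frac{n-3}{n-1}\leq\frac{n-2}n$. For $a=1$ the left side is zero. In both cases $\Var(N)\leq\mu$, and therefore
\[
\e(\sqrt N)\geq\sqrt\mu-\frac{\e|N-\mu|}{\sqrt\mu}\geq\sqrt\mu-1\geq\frac{a\sqrt r}n-1 .
\]
By \eqref{vk}, there is $C_0\ge0$ such that $L(m)\geq(2-\varepsilon)\sqrt m-C_0$ for all $m\geq0$. Inserting this in \eqref{shuffle} proves the lemma with $C=C_0+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $\varepsilon\in(0,1)$ and $K\geq3$. Let $I_1,\dots,I_K$ be consecutive intervals of $[n]$, each of size $a=\lfloor n/K\rfloor$. Increasing subsequences of
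\[
\sigma[I_1,I_2],\quad\sigma[I_2,I_3],\quad\dots,\quad\sigma[I_{K-1},I_K]
\]
concatenate to an increasing subsequence of $\sigma$. Lemma~\ref{lem:box}, with $\tau$ the identity, and the inequality $a\sqrt r/n\geq\sqrt r/K-1$ give
\[
\e(\ell(\sigma))\geq(2-\varepsilon)\Big(1-\frac1K\Big)\sqrt r-K(C+2).
\]
If $r\leq n-2\sqrt n$, we have instead $\ell(\sigma)\geq2\sqrt n$ by \eqref{fixed}. Hence
\[
\liminf_{n\to\infty}\ \min_{s\in\s}\frac{\e(\ell(\sigma))}{\sqrt n}\geq(2-\varepsilon)\Big(1-\frac1K\Big).
\]
Let $K\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}\label{sec:one}

\begin{proof}
By independence and conditioning, we may take $\sigma_{1,n}=\sigma$ as in \eqref{model} and $\sigma_{2,n}=\tau$ deterministic. Fix $\varepsilon\in(0,1)$, put $D=\lceil4/\varepsilon\rceil$ and $K=D^2$, and define $I_1,\dots,I_K$ as above. The sets $I_k\cap\tau(I_l)$, for $1\le k,l\le K$, are pairwise disjoint. So some shift $d\in\{1,\dots,D\}$ satisfies
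\[
\sum_{k=1}^{K-D}|I_k\cap\tau(I_{k+d})|\leq\frac nD .
\]
For $k\leq K-D$, set $A_k=I_k\setminus\tau(I_{k+d})$ and $B_k=\tau(I_{k+d})\setminus I_k$. These two sets are disjoint and have the same size $a_k<n/2$. Moreover,
\[
\sum_{k=1}^{K-D}a_k\geq(K-D)\Big\lfloor\frac nK\Big\rfloor-\frac nD\geq\Big(1-\frac2D\Big)n-K .
\]
The letters of $\sigma[A_k,B_k]$ have their positions in $I_k$ in the word $\sigma$, and in $I_{k+d}$ in the word $\tau$. Their common subsequences with $\tau$ can therefore be concatenated over $k$, and Lemma~\ref{lem:box} gives
\[
\e(\LCS(\sigma,\tau))\geq(2-\varepsilon)\Big(1-\frac2D\Big)\sqrt r-K(C+2)\geq(2-2\varepsilon)\sqrt r-K(C+2).
\]
Replacing $\varepsilon$ by $\varepsilon/2$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:one}
Let $\#(\sigma_{1,n})$ be the number of cycles of $\sigma_{1,n}$, and suppose that $\e(\#(\sigma_{1,n}))/n\to p$. Theorem~4 of \citet{Kam} then gives the asymptotic constant $G^{-1}(p/2)$. Since
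\[
\sqrt{n-\fix(\sigma_{1,n})}\geq\frac{n-\#(\sigma_{1,n})}{\sqrt n},
\]
Theorem~\ref{thm:one} gives at least $2(1-p)$. The function $G$ is convex, because $2G(x)$ is the area of the part of the limiting Young diagram beyond abscissa $x$, and the height of this diagram is non-increasing. As $G(0)=1/2$ and $G(2)=0$, it follows that $G^{-1}(p/2)\leq2(1-p)$. So Theorem~\ref{thm:one} contains this bound as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem[Bukh and Zhou(2016)]{BZ}
B.~Bukh and L.~Zhou.
Twins in words and long common subsequences in permutations.
\emph{Israel J. Math.}, 213:183--209, 2016.

\bibitem[Deuschel and Zeitouni(1995)]{DZ}
J.-D. Deuschel and O.~Zeitouni.
Limiting curves for i.i.d.\ records.
\emph{Ann. Probab.}, 23:852--878, 1995.

\bibitem[Dubach(2024)]{Dub}
V.~Dubach.
A geometric approach to conjugation-invariant random permutations.
arXiv:2402.10116, 2024.

\bibitem[Erd\H{o}s and Szekeres(1935)]{ES}
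P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem[Hammersley(1972)]{Ham}
J.~M. Hammersley.
A few seedlings of research.
In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages 345--394, 1972.

\bibitem[Houdr\'e and Xu(2018)]{HX}
C.~Houdr\'e and C.~Xu.
A note on the expected length of the longest common subsequences of two i.i.d.\ random permutations.
\emph{Electron. J. Combin.}, 25(2):P2.50, 2018.

\bibitem[Kammoun(2019)]{Kam}
M.~S. Kammoun.
On the longest common subsequence of independent random permutations invariant under conjugation.
arXiv:1904.00725, 2019.
Published as: On the longest common subsequence of conjugation invariant random permutations,
\emph{Electron. J. Combin.}, 27(4):P4.10, 2020.

\bibitem[Kammoun(2020)]{Kam2}
M.~S. Kammoun.
Universality for random permutations and some other groups.
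arXiv:2012.05845, 2020.

\bibitem[Logan and Shepp(1977)]{LS}
B.~F. Logan and L.~A. Shepp.
A variational problem for random Young tableaux.
\emph{Adv. Math.}, 26:206--222, 1977.

\bibitem[Seidenberg(1959)]{Sei}
A.~Seidenberg.
A simple proof of a theorem of Erd\H{o}s and Szekeres.
\emph{J. London Math. Soc.}, 34:352, 1959.

\bibitem[Vershik and Kerov(1977)]{VK}
A.~M. Vershik and S.~V. Kerov.
Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux.
\emph{Soviet Math. Dokl.}, 18:527--531, 1977.

\end{thebibliography}
\end{document}
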